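\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\title{Greedy piercing of independent sets in graphs\\ with no large induced matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $h(G)$ be the least number of vertices needed to meet all maximum independent sets of a graph $G$. Ai, Liu, Xu and Zhou used the $\eps$-net theorem to show that $h(G)\le \omega(G)^{3t-3+o(1)}$ when $G$ has no induced matching of size $t$. We give a one-page proof from first principles, in which the vertices are chosen greedily.
\end{abstract}

\section{Introduction}
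Write $h(G)$ for the least number of vertices needed to meet all maximum independent sets of a graph $G$. Interest in this parameter goes back to a conjecture of Bollob\'as, Erd\H{o}s and Tuza (see~\cite{CG}) that $\alpha(G)=\Omega(|G|)$ forces $h(G)=o(|G|)$. Their conjecture holds in several hereditary classes~\cite{CHRX,CX}, although a very recent preprint~\cite{BETfalse} announces that it fails in general. Hajebi, Li and Spirkl~\cite{HLS} asked, by analogy with $\chi$-boundedness, in which classes $h(G)$ is controlled by the clique number $\omega(G)$.

An \emph{induced matching} of size $t$ is an induced subgraph formed by $t$ disjoint edges. The following was conjectured in~\cite{HLS}, and verified there for $t=2$.

\begin{conj}[\cite{HLS}]\label{conj}
For every $t$ there is a constant $c$ such that $h(G)\le\omega(G)^{c}$ whenever $G$ has no induced matching of size $t$.
\end{conj}

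Ai, Liu, Xu and Zhou~\cite{ALXZ} settled Conjecture~\ref{conj} with the bound $10t^t\omega(G)^{3t-3}\log\omega(G)$. Their proof, the only one we know of, estimates the fractional transversal number and the VC-dimension of the family of maximum independent sets. The piercing set is then supplied by the $\eps$-net theorem of Haussler and Welzl~\cite{HW}, whose standard proof combines double sampling, a tail estimate and the Sauer--Shelah lemma.

We show that a greedy choice, justified by one double count, makes all of this machinery unnecessary. Logarithms are natural.

\begin{theorem}\label{main}
If $G$ has at least one edge and no induced matching of size $t$, then
\[h(G)\le 16(t-1)\,\omega(G)^{3t-3}\log\omega(G).\]
\end{theorem}

Since $16(t-1)\le 10t^t$, this contains the theorem of~\cite{ALXZ}. (Both bounds need an edge, as an edgeless graph has $h=1$ and $\log\omega=0$.) Remark~\ref{better}, which is not part of the proof, shows that a finer analysis of the same greedy choice lowers the exponent to $2t-2$.

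From~\cite{ALXZ} we retain the use of Wagon's colouring bound, and the application of Ramsey's theorem to private neighbours. Measuring the progress of a greedy construction by a count of tuples is an idea from the weak $\eps$-nets of Alon, B\'ar\'any, F\"uredi and Kleitman~\cite{ABFK}; it was used for ordinary $\eps$-nets by Alon, Jartoux, Keller, Smorodinsky and Yuditsky~\cite{AJKSY}. In those arguments each step removes a fixed number of tuples, whereas here it removes a fixed proportion of those remaining. This comes from a leave-one-out symmetry, of the kind behind the sampling lemma of G\"artner and Welzl~\cite{GW}.

\section{The proof}
We need two classical bounds, due to Erd\H{o}s and Szekeres and to Wagon respectively. We recall their short proofs so that nothing is used as a black box.

\begin{lemma}[\cite{ES,Wagon}]\label{classical}
Let $\omega\ge 2$ and let $H$ be a graph with $\omega(H)\le\omega$.
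\begin{itemize}
\item[\textup{(i)}] If $H$ has no independent set of size $t$, then $|H|\le\sum_{i=1}^{t-1}\omega^i\le 2\omega^{t-1}$.
\item[\textup{(ii)}] If $H$ has no induced matching of size $t$, then $\chi(H)\le\omega^{2t-2}$.
\end{itemize}
\end{lemma}

\begin{proof}
Induct on $t$, the case $t=1$ being trivial, and let $K$ be a maximum clique. For (i), every vertex outside $K$ is a non-neighbour of some $x\in K$, and the non-neighbours of $x$ outside $K$ contain no independent set of size $t-1$. For (ii), given distinct $x,y\in K$, the vertices adjacent to neither span no induced matching of size $t-1$. A vertex in none of these sets is adjacent to all of $K\setminus\{x\}$ for some $x\in K$, and for fixed $x$ such vertices form an independent set because $K$ is maximum. Hence $\chi(H)\le\binom{\omega}{2}\omega^{2t-4}+\omega\le\omega^{2t-2}$.
\end{proof}

Let $G$ be as in Theorem~\ref{main}, with $n$ vertices, independence number $\alpha$ and clique number $\omega$. Note that $t,\omega\ge2$. Set
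\[r=\omega^{2t-2}\qquad\text{and}\qquad k=4\omega^{t-1}-1,\]
so that $n\le r\alpha$ by Lemma~\ref{classical}(ii). We choose vertices one at a time. At any stage, let $\F$ be the family of maximum independent sets containing no chosen vertex, and let
\[L=\bigcup_{I\in\F}I^{k}\]
be the set of ordered $k$-tuples, repetitions allowed, that lie inside a member of $\F$. We claim that \emph{the next vertex can be chosen so that at least $|L|/(2r)$ tuples leave $L$.}

To see this, consider $L^+=\bigcup_{I\in\F}I^{k+1}$. Each tuple of $L$ can be given a new first entry in at least $\alpha$ ways, so $|L^+|\ge\alpha|L|$. In a tuple $(x_0,\dots,x_k)\in L^+$, call position $i$ \emph{essential} if some vertex $u_i$ of $G$ is adjacent to $x_i$ but to no $x_j$ with $j\ne i$. Fix one $u_i$ for each essential position. These vertices are distinct, and no $t$ of them are independent, since the corresponding edges $x_iu_i$ would form an induced matching. By Lemma~\ref{classical}(i), at most $2\omega^{t-1}=(k+1)/2$ positions are essential.

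As $L^+$ is invariant under permuting positions, position $0$ is inessential in at least half of its tuples. Among these tuples, at least $|L^+|/(2n)\ge|L|/(2r)$ have the same first entry $v$. In other words, at least $|L|/(2r)$ tuples $(x_1,\dots,x_k)\in L$ satisfy
\[N(v)\subseteq N(x_1)\cup\dots\cup N(x_k).\]
A maximum independent set containing such a tuple has no neighbour of $v$, and so contains $v$. Choosing $v$ therefore removes all these tuples from $L$, which proves the claim.

Initially $|L|\le n^k\le r^k\alpha^k$. After $m=\lceil 2rk\log r\rceil$ such choices,
\[|L|\le\Big(1-\frac1{2r}\Big)^m r^k\alpha^k<e^{-m/(2r)}r^k\alpha^k\le\alpha^k.\]
A single member of $\F$ would contribute $\alpha^k$ tuples to $L$, so $\F$ is now empty. Hence
\[h(G)\le m\le 2r(k+1)\log r=16(t-1)\,\omega^{3t-3}\log\omega,\]
and Theorem~\ref{main} is proved.\qed

\begin{remark}\label{better}
Replacing the trivial initial estimate $|L|\le n^k$ by a better one yields
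\[h(G)=O(t^2\omega^{2t-2}\log\omega).\]
The estimate is in the spirit of the $O(n^{2t-2})$ bound on the number of maximal independent sets of $G$ (see~\cite{FHT}). Let $i_j(H)$ count the $j$-tuples lying inside an independent set of $H$, and put $\Delta=\alpha/(2tk)$, $\beta=\alpha+2t\Delta=(1+1/k)\alpha$ and $B=2tkr^2$. We show by induction on $j$ that
\[i_j(H)\le\beta^j(1+jB)^s\]
for every induced subgraph $H$ of $G$ whose induced matchings have size at most $s$. This is clear if $j=0$ or $s=0$.

For a tuple $x$ counted by $i_j(H)$, let $C_x$ be the subgraph of $H$ induced by the vertices with no neighbour in $x$. Delete from $C_x$ its at most $2|E(C_x)|/\Delta$ vertices of degree above $\Delta$. Take a maximal induced matching in the rest, and delete the at most $2t\Delta$ vertices having a neighbour in it. What remains is independent, so $|C_x|\le\beta+2|E(C_x)|/\Delta$. Summing over $x$,
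\[i_{j+1}(H)\le\beta\, i_j(H)+\frac2\Delta\sum_{ab\in E(H)}i_j\big(H-N(a)-N(b)\big).\]
Induced matchings of $H-N(a)-N(b)$ have size at most $s-1$, and $2|E(H)|/\Delta\le n^2/\Delta\le B\beta$. The right-hand side is thus at most $\beta^{j+1}(1+jB)^{s-1}(1+jB+B)$, which completes the induction.

It follows that initially $|L|\le i_k(G)\le e(1+kB)^{t-1}\alpha^k$. So $\F$ is already empty after $\lceil 2r(1+(t-1)\log(1+kB))\rceil=O(t^2\omega^{2t-2}\log\omega)$ choices.
\end{remark}

\end{document}
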